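# Landau damping and the onset of frequency clusters in co-evolutionary Kuramoto networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean field limits of co-evolutionary oscillator networks are known to exist on finite time intervals. We use them to determine when a slowly adapting network stays incoherent. For the standard sinusoidal model, with frequency density $\rho$ and relative phase lag $\gamma$, the critical coupling is $K_c=\frac{2e}{\pi\max\rho}\frac{\gamma}{\sin\gamma}$. For Hebbian plasticity this is $e$ times Kuramoto's value. Below $K_c$ we prove nonlinear Landau damping, for any smooth initial phase distribution if the network is initially empty. We also show that $N$ oscillators follow the limit up to times of order $\sqrt{N/\log N}$. Above $K_c$ we prove a nonlinear instability which creates a periodic pattern in frequency space. In the Hebbian case we construct stationary states whose frequencies split into narrow bands. The stability and instability criteria are proved for general analytic coupling and adaptation rules, with coupling of mean zero.

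## 1. Introduction

We are concerned with the long-time behaviour, for large $N$, of the co-evolutionary Kuramoto network
$$
\dot\phi_i=\omega_i+\frac KN\sum_{j=1}^NW_{ij}\,g(\phi_j-\phi_i),\qquad \dot W_{ij}=\varepsilon\bigl(h(\phi_j-\phi_i)-W_{ij}\bigr).\tag{1.1}
$$
The phases lie in $\mathbb T=\mathbb R/2\pi\mathbb Z$, the natural frequencies are drawn from a density $\rho$, and the weights are signed. The coupling strength is $K>0$ and the adaptation rate $\varepsilon>0$ is small. Up to normalization and the sign of $h$, this is the model of Gkogkas, Kuehn and Xu [GKX] with time-independent frequencies.

### 1.1. Macroscopic limits and their long-time behaviour

For static networks, a main use of the mean field limit (MFL) is to locate the transition to synchrony. For even unimodal $\rho$, incoherence loses stability at Kuramoto's value $2/(\pi\max\rho)$. The linear theory is due to Strogatz and Mirollo [SM]. Nonlinear stability was proved in [Ch, FGG, Di], and it is an instance of Landau damping [MV].

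For co-evolutionary networks, the rigorous study of MFLs began with [GKX]. Later work treats path-space formulations [Th, CD], general and noisy weight dynamics [Zh, Ay, CP, FZ] and sparse initial graphs [Ry]. These results concern finite time intervals. A Gronwall factor $e^{Ct}$ controls the finite network only up to times of order $\log N$, whereas the weights need a time $1/\varepsilon$ to change.

Simulations show that plasticity produces frequency clusters and abrupt transitions [SYT, AA, BSY, Fi]. Rigorous long-time results deal with locked or clustered states of finite networks [HNP, Br, BSY]. Large heterogeneous populations have been studied through approximate closures [DBB, CM, Ga]. To our knowledge, the stability of incoherence for the exact MFL with distributed frequencies has not been determined, even at the linear level.

### 1.2. Highlights of this paper

Incoherence is not a trivial state of (1.1). Oscillators whose frequencies differ by $O(\varepsilon)$ build weights of order one, and the resulting force never decays. We show that this force causes an instability with no static counterpart: a wave in the distribution of *frequencies*, of wavelength $O(\varepsilon)$. All order parameters vanish along it, so closures based on order parameters cannot detect it. In the Hebbian case its gain at wave number $\xi/\varepsilon$ is $\frac\pi2K\rho\,\xi e^{-\xi}$. Maximizing over $\xi$ produces the factor $e$.

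### 1.3. Main results and sketch of the proof

The following is an informal summary for the standard model.

**Theorem A.** *Let $g=\sin(\cdot-\alpha)$, $h=\cos(\cdot-\beta)$ and $\gamma=\alpha-\beta\in(-\pi,\pi]$. Let $\rho$ be smooth, and put*
$$K_c=\frac{2e}{\pi\max\rho}\,\frac{\gamma}{\sin\gamma}\in(0,\infty].$$
*Fix $K\neq K_c$ and let $\varepsilon$ be small.*

1. *If $K<K_c$, incoherence is nonlinearly stable, uniformly in $\varepsilon$. The MFL started from the empty network and any given smooth phase distribution converges to it.*
2. *In this regime the MFL approximates (1.1) up to times of order $\sqrt{N/\log N}$.*
3. *If $K>K_c$, there are perturbations of size $o(1)$, as $\varepsilon\to0$, that grow to order one.*
4. *If $K>K_c$ and $\alpha=\beta=0$, the instability holds for each fixed small $\varepsilon$. There are also stationary states whose frequencies near the peak of $\rho$ split into bands of width $O(\varepsilon)$.*

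The precise statements are Theorems 4.1, 4.2, 5.1 and 6.2. The proof has four steps.

**Step I.** We eliminate the weights by variation of constants, as in [GKX], and label oscillators by their asymptotic frequency and initial phase.

**Step II.** We take the frequency perturbation as the unknown, in $L^1$ in time with values in a Wiener algebra. In this space the nonlinearity is analytic with no loss of derivatives.

**Step III.** We invert the linear part by freezing the slowly varying density. The frozen problem is a scalar delay equation coupled to a Volterra equation with integrable kernel.

**Step IV.** We obtain stability, instability and the finite-$N$ estimate from three contraction arguments.

Freezing coefficients is a classical device from elliptic theory. The use of Volterra resolvents follows [FGG, Di], and the passage from linear to nonlinear instability follows the scheme of [GS]. For static Vlasov systems, validity for polynomially long times near stable states goes back to [CR].

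### 1.4. Organization of this paper

Section 2 introduces the function spaces and Section 3 the incoherent states. Sections 4 and 5 state the general results, and Section 6 treats the sinusoidal model. The proofs are in Section 7 and the appendices. Section 8 discusses limitations.

## 2. Preliminaries

Let $X=\mathbb R\times\mathbb T$, with points $z=(w,\theta)$ and measure $dz=dw\,d\theta/2\pi$. Write $D=-i\partial_w$ and $H^\infty=\bigcap_sH^s$. Fix an integer $m\ge1$. For $\zeta=(\xi,n)\in\mathbb R\times\mathbb Z$ put
$$e_\zeta(z)=e^{i(\xi w+n\theta)},\qquad\langle\zeta\rangle=(1+|n|)(1+\vartheta|\xi|)^m .$$
Here $\vartheta=1$, except in Section 7.2. Constants do not depend on $\vartheta\in(0,1]$ or, unless stated otherwise, on $\varepsilon$.

Let $B$ be the space of functions $a=\int e_\zeta\,\hat a(d\zeta)$, where $\hat a$ is a complex measure with $\|a\|_B=\int\langle\zeta\rangle|\hat a|(d\zeta)<\infty$. It is a unital Banach algebra, and $\sup|a|+\sup|\partial_\theta a|\le\|a\|_B$. If $a$ is integrable, then $\hat a$ has the continuous density $\hat a(\zeta)=\frac1{2\pi}\int a\,e_{-\zeta}\,dz$.

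Let $E$ be the Banach space of measurable functions $v(\tau,z)$ with
$$\|v\|=\int_0^\infty\|v(\tau)\|_B\,d\tau<\infty .$$
Those with absolutely continuous $\hat v(\tau)$ form the closed subspace
$$E_0=L^1\bigl(\mathbb R,(1+\vartheta|\xi|)^md\xi;\,Y\bigr),\qquad Y=L^1\bigl(\mathbb R_+;\ell^1(\mathbb Z,1+|n|)\bigr).$$

Write $a^\varepsilon(w,\theta)=a(\varepsilon w,\theta)$. By Cauchy–Schwarz, for $\varepsilon\le1$,
$$\|a^\varepsilon\|_B+\varepsilon^{-1}\|\partial_wa^\varepsilon\|_B\le C\|a\|_{H^{m+4}}.\tag{2.1}$$
For a Schwartz function $\chi$ and $\varepsilon\le b\le1$, we also have
$$\Bigl\|\chi\Bigl(\frac{\varepsilon w-\omega_0}b\Bigr)\bigl(a^\varepsilon-a(\omega_0,\cdot)\bigr)\Bigr\|_B\le C_\chi\, b\,\|a\|_{H^{m+4}}.\tag{2.2}$$
Indeed, the difference equals $(\varepsilon w-\omega_0)\int_0^1\partial_1a(\omega_0+s(\varepsilon w-\omega_0),\theta)\,ds$, and substitutions $w\mapsto cw+c'$ with $|c|\le1$ do not increase the $B$-norm.

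We use the Paley–Wiener–Gelfand theorem [GLS, Chapters 2 and 4] in the following form. Let $j\ge0$ and $b\in L^1(\mathbb R_+,(1+t)^jdt)$, and suppose that $\int_0^\infty e^{-\lambda t}b\,dt\ne1$ for $\operatorname{Re}\lambda\ge0$. Then $1-b\,*$ has an inverse $1+b'*$, with $b'$ in the same space.

**Lemma 2.1 (Freezing).** *Let $f^\circ\in H^\infty(X)$. Let $\mathfrak E$ be a Banach space on which $B$ acts by multiplication, with $\|av\|\le\|a\|_B\|v\|$. Let $M$ be an operator on $\mathfrak E$ such that*
$$\|M\|\le C_0,\qquad\|[M,\chi]\|\le C_0\|\partial_w\chi\|_B,\qquad\|v\|\le C_0\|v-K'M(f^\circ(\omega,\cdot)v)\|$$
*for all $\chi\in C_c^\infty(\mathbb R)$, $\omega\in\mathbb R$ and $K'\in[0,K]$. Then $1-K'Mq$ has a uniformly bounded inverse whenever $K'\in[0,K]$ and both $\varepsilon$ and $\|q-(f^\circ)^\varepsilon\|_B$ are small. The constants depend only on $f^\circ,K,C_0,m$.*

If $f^\circ$ and $q$ do not depend on $\theta$, only the $\theta$-independent elements of $B$ need to act. The proof is in Appendix A.

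## 3. The mean field equation and its incoherent states

Write $g=\sum g_ke^{ik\phi}$ and $h=\sum h_le^{il\phi}$. The first two assumptions below are in force throughout.

- **(A1)** $g$ and $h$ are real analytic, and $g_0=0$.
- **(A2)** $\rho\in H^\infty(\mathbb R)$ is a probability density with $\int|\omega|^{1/2}\rho\,d\omega<\infty$.
- **(A3)** For $k\ne0$, the kernel $\beta_k(t)=-2\pi i\,h_0\,k\,g_{-k}\,\hat\rho(kt)$ satisfies $K\int_0^\infty e^{-\lambda t}\beta_k\,dt\neq1$ for $\operatorname{Re}\lambda\ge0$.

Gaussian and Cauchy densities satisfy (A2). Assumption (A3) is the classical Penrose condition for the static coupling $Kh_0g$. It holds automatically if $h_0=0$.

Label an oscillator by its natural frequency and initial phase, $x=(\omega,\theta)$, and let $\mu$ be the law of $x$. The mean field equation is
$$
\begin{aligned}
\partial_t\phi(t,x)&=\omega+K\int W(t,x,x')\,g\bigl(\phi(t,x')-\phi(t,x)\bigr)\,\mu(dx'),&\phi(0,x)&=\theta,\\
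\partial_tW(t,x,x')&=\varepsilon\bigl(h(\phi(t,x')-\phi(t,x))-W(t,x,x')\bigr),&W(0)&=W_0 .
\end{aligned}\tag{3.1}
$$
For bounded measurable $W_0$, Picard iteration gives a unique global solution, since $W$ stays bounded. If $\mu=\frac1N\sum\delta_{x_i}$, its restriction to the atoms solves (1.1).

Put
$$\bar h(\varphi,\Delta)=\int_0^\infty e^{-u}h(\varphi-\Delta u)\,du,\qquad F(\Delta)=\int_{\mathbb T}g(\varphi)\bar h(\varphi,\Delta)\frac{d\varphi}{2\pi}=\sum_k\frac{g_{-k}h_k}{1+ik\Delta}.$$

**Definition 3.1.** An *incoherent state* is a measurable function $\Omega$ on $\{\rho>0\}$ such that $p(\Omega(\omega))=\omega$, where
$$p(s)=s-K\int F\Bigl(\frac{\Omega(\omega')-s}\varepsilon\Bigr)\rho(\omega')\,d\omega'.\tag{3.2}$$

We call $\Omega=\Omega(\omega)$ the effective frequency and write $\Omega'=\Omega(\omega')$. For uniformly distributed $\theta$, an incoherent state gives the following solution of (3.1):
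$$\phi_*=\theta+\Omega t,\qquad W_*=\bar h\bigl(\phi_*(t,x')-\phi_*(t,x),(\Omega'-\Omega)/\varepsilon\bigr).$$

Let $c_k=-2\pi i\,g_{-k}h_k$. For $\xi\ge0$ define
$$b_\xi(u)=\sum_{k\ge1}c_ke^{-\xi/k}\mathbf 1_{[0,\xi/k]}(u),\qquad b_{-\xi}=\overline{b_\xi}.$$
The *dispersion function* is $S(\lambda,\xi)=\int_0^\infty e^{-\lambda u}b_\xi(u)\,du$. We consider the equation
$$\kappa\,S(\lambda,\xi)=1,\qquad\kappa>0,\ \xi>0.\tag{3.3}$$
Let $\kappa_-$ be the infimum of the $\kappa$ for which (3.3) has a root with $\operatorname{Re}\lambda\ge0$. Define $\kappa_+$ in the same way with $\operatorname{Re}\lambda>0$, and set
$$K_\pm=\kappa_\pm/\max\rho .$$
Then $0<K_-\le K_+\le\infty$. The two values coincide for the sinusoidal model (Proposition 6.1).

**Proposition 3.2.** *If $K<K_-$ and $\varepsilon$ is small, there is an incoherent state with $p=\mathrm{id}-\varepsilon y$ and $\|y\|_{H^{m+6}}\le C$.*

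The proof is in Appendix B. If $(\omega,\theta)$ has density $f$, then $(\Omega,\theta)$ has density $f_\varepsilon(s,\theta)=f(p(s),\theta)p'(s)$. By the chain rule, the linear map $f\mapsto f_\varepsilon$ satisfies
$$\|f_\varepsilon\|_{H^{m+4}}\le C\|f\|_{H^{m+4}},\qquad\|f_\varepsilon-f\|_{H^{m+4}}\le C\varepsilon\|f\|_{H^{m+5}}.\tag{3.4}$$

## 4. Stability and instability of incoherence

We measure perturbations of the initial graph in the variables $z=(\Omega/\varepsilon,\theta)$. For a real kernel $Z=\int e_{\zeta_1}(z)e_{-\zeta_2}(z')\,d\hat Z$, let $\|Z\|=\int\langle\zeta_1\rangle\langle\zeta_2\rangle\,d|\hat Z|$, always with $\vartheta=1$. A constant kernel has $\|Z\|=|Z|$.

Let $\mu=f\,dx$, where $f\in H^\infty(X)$ has frequency marginal $\rho$. We consider two kinds of initial data.

- **(I) Perturbations of incoherence.** Here $W_0=W_*(0)+Z$, and we put $\delta=\|f-\rho\|_{H^{m+4}}+\|Z\|$.
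- **(II) Arbitrary phases on an almost empty graph.** Here $g$ and $h$ contain only the harmonics $\pm1$, $W_0=Z$, and we put $\delta=\varepsilon+\|Z\|$. The density $f$ is arbitrary, and constants may depend on it.

**Theorem 4.1 (Landau damping).** *Assume $K<K_-$ and (A3), and let $\Omega$ be the state of Proposition 3.2. There are $\varepsilon_0,\delta_0,C>0$ such that, for $\varepsilon\le\varepsilon_0$ and data (I) or (II) with $\delta\le\delta_0$, the following hold.*

1. *We have*
$$\int_0^\infty\sup_x|\partial_t\phi-\Omega|\,dt+\sup_{t,x}|\partial_\theta\phi-1|\le C\delta\le\tfrac12 .$$
*In particular, $\phi-\theta-\Omega t$ converges uniformly as $t\to\infty$.*
2. *For $n\neq0$, the order parameter $r_n(t)=\int e^{-in\phi}d\mu$ tends to zero, and $\int_0^\infty(1+\varepsilon t)^m|r_n|\,dt\le C_n$.*
3. *As $t\to\infty$, $W(t,x,x')-\bar h\bigl(\phi(t,x')-\phi(t,x),(\Omega'-\Omega)/\varepsilon\bigr)\to0$ uniformly.*

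By (1), the map $\theta\mapsto\phi$ is a diffeomorphism of $\mathbb T$, and the law of $(\omega,\phi(t))$ has density at most $2\sup f$ for all $t$. So absolute continuity of the MFL, a question raised in [GKX, Section 8.5], holds globally in time in this regime.

For the converse, call a family of incoherent states *regular* if the density of effective frequencies tends to $\rho$ in $H^{m+4}$ as $\varepsilon\to0$. Here the density of natural frequencies may depend on $\varepsilon$. The states of Proposition 3.2 are regular. Regular families exist for every $K$: give $\Omega$ the density $\rho$ and define $\omega$ by (3.2). By (B.1), the natural frequencies then have density $\rho+O(\varepsilon)$.

**Theorem 4.2 (Instability).** *Let $K>K_+$ and consider a regular family, with uniform initial phases. There are constants $c,\xi_0>0$ and $\omega_0,\theta_0\in\mathbb R$, kernels with $\|Z_\varepsilon\|\to0$, and times $t_\varepsilon$ with the following property. For small $\varepsilon$, the solution with $W_0=W_*(0)+Z_\varepsilon$ satisfies*
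$$\sup_x\Bigl|\int_{t_\varepsilon-1/\varepsilon}^{t_\varepsilon}(\partial_t\phi-\Omega)\,dt-c\cos\Bigl(\frac{\xi_0\Omega}\varepsilon+\theta_0\Bigr)e^{-(\Omega-\omega_0)^2/\varepsilon}\Bigr|\le\frac c{10}.$$

Under the hypotheses of Theorem 4.1, the same integral would be $O(\|Z_\varepsilon\|)$.

## 5. Approximation of the mean field limit

Let $x_i=(\omega_i,\theta_i)$ be independent with law $\mu$. Solve (1.1) with $\phi_i(0)=\theta_i$ and $W_{ij}(0)=W_0(x_i,x_j)$.

**Theorem 5.1.** *In the setting of Theorem 4.1, there are $c,C>0$ such that the following holds for $1/\varepsilon\le T\le c\sqrt{N/\log N}$. With probability at least $1-C/N$,*
$$\sup_{t\le T}\max_{i,j}\Bigl(|\phi_i(t)-\phi(t,x_i)|+|W_{ij}(t)-W(t,x_i,x_j)|\Bigr)\le CT\sqrt{\frac{\log N}N}.$$

The error grows linearly in time, uniformly in $\varepsilon$. The MFL therefore describes the adaptation of the network as soon as $N/\log N\gg\varepsilon^{-2}$.

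## 6. An example: the adaptive Kuramoto–Sakaguchi network

Let $g=\sin(\cdot-\alpha)$, $h=h_0+\cos(\cdot-\beta)$ and $\gamma=\alpha-\beta\in(-\pi,\pi]$. Then
$$S(\lambda,\xi)=\frac\pi2e^{i\gamma}e^{-\xi}\,\frac{1-e^{-\lambda\xi}}\lambda,\qquad\xi\ge0 .$$

**Proposition 6.1.** *We have $K_-=K_+=K_c$, with $K_c$ as in Theorem A.*

*Proof.* Put $s=\lambda\xi$ and $G(s)=(1-e^{-s})/s$. Equation (3.3) reads $ce^{i\gamma}G(s)=1$, where $c=\frac\pi2\kappa\xi e^{-\xi}$ ranges over $(0,\frac{\pi\kappa}{2e}]$.

A root with $\operatorname{Re}s\ge0$ requires $c\ge1$ and $|s|\le2c$. So if such roots exist, there is a smallest $c$ admitting one. By the open mapping theorem that root is imaginary, say $s=2iy$.

Now $G(2iy)=e^{-iy}\sin y/y$. Hence $y\in\gamma+\pi\mathbb Z$, and $1/c=\sin\gamma/y$ if $y\neq0$. The value $y=0$ is admissible only for $\gamma=0$, and then $c=1$. Thus there is no root for $\gamma=\pi$. Otherwise the smallest positive value is $c=\gamma/\sin\gamma$, attained at $y=\gamma$.

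On the imaginary axis $\operatorname{Re}(G'/G)=-\frac12$. So this root is simple, and it enters $\operatorname{Re}s>0$ as $c$ increases. ∎

Now take the Hebbian case $\alpha=\beta=0$, where $K_c=2e/(\pi\max\rho)$ and $F(\Delta)=\frac{\Delta}{2(1+\Delta^2)}$. Linearize around any incoherent state, with phase perturbation $e^{\varepsilon\lambda t}a(\omega)$ and the weight perturbation it induces. Averaging over $\theta'$ gives $\mathcal H_\lambda a=0$, where
$$\mathcal H_\lambda a(\omega)=a(\omega)-\frac K\varepsilon\int\Lambda_\lambda\Bigl(\frac{\Omega'-\Omega}\varepsilon\Bigr)\bigl(a(\omega')-a(\omega)\bigr)\rho(\omega')\,d\omega',$$
$$\Lambda_\lambda(\Delta)=\frac12\int_0^\infty e^{-u}\,\frac{1-e^{-\lambda u}}\lambda\cos(\Delta u)\,du .$$
We call the state *spectrally unstable* if $\mathcal H_\lambda$ is not invertible on $L^2(\rho)$ for some $\lambda>0$.

**Theorem 6.2 (Frequency bands).** *Let $\alpha=\beta=0$ and $K>K_c$. Fix $\kappa\in(2e/\pi,K\max\rho)$ and let $J=\{K\rho>\kappa\}$. There is $\ell$, depending only on $\kappa$, such that the following hold.*

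1. *Each member of a regular family with $\varepsilon$ small is nonlinearly unstable. That is, there is $c_\varepsilon>0$ such that arbitrarily small $\|Z\|$ can give $\sup_{t,x}\bigl|\int_t^{t+1/\varepsilon}(\partial_t\phi-\Omega)\bigr|\ge c_\varepsilon$.*
2. *For every $\varepsilon>0$, every incoherent state for which $\Omega(J)$ contains an interval of length $\ell\varepsilon$ is spectrally unstable.*
3. *For every $\varepsilon>0$ there is an increasing incoherent state whose jumps are locally finite in $J$. It maps each interval of continuity in $J$ onto a band of length at most $\ell\varepsilon$. The number of bands tends to infinity as $\varepsilon\to0$.*

**Remark 6.3.** The model of [CM] has $g=\sin$ and $h=1+a\cos$. For $a>0$ it has $K_\pm=2e/(\pi a\max\rho)$. Assumption (A3) holds for $K<2/(\pi\max\rho)$, because the real part of the Laplace transform of $\beta_{\pm1}$ is $\pi/2$ times a Poisson integral of $\rho$. So for $a>e$, incoherence loses stability at $2e/(\pi a\max\rho)$. This is strictly below the $a$-independent transition of the row-averaged approximation in [CM].

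## 7. Proofs of main results

### 7.1. Proof of Theorem 4.1

**Step 1. The equation in slow variables.** Put $\tau=\varepsilon t$, $w=\Omega/\varepsilon$ and $q=(f_\varepsilon)^\varepsilon$, so that $\mu$ becomes $\varepsilon q\,dz$. Let $f^\circ=\rho$ in case (I) and $f^\circ=f$ in case (II). By (2.1) and (3.4),
$$\|q\|_B\le C,\qquad\|\partial_wq\|_B\le C\varepsilon,\qquad\|q-(f^\circ)^\varepsilon\|_B\le C(\varepsilon+\delta).\tag{7.1}$$

Write $\phi=\theta+w\tau+\psi_\tau(z)$, with $\psi_\tau=\int_0^\tau v$ for $\tau\ge0$ and $\psi_\tau=0$ for $\tau<0$. Let $\Phi_\tau=\phi(z')-\phi(z)$. Variation of constants gives
$$W=\int_0^\infty A(\tau,u)\,h(\Phi_{\tau-u})\,du+e^{-\tau}Z,\tag{7.2}$$
where $A=e^{-u}$ in case (I) and $A=e^{-u}\mathbf 1_{u\le\tau}$ in case (II).

For integers $k\ne0$ and $l$ we use the abbreviations
$$a_{kl}=g_{-k}h_{-l},\quad n=k+l,\quad d=|k|+|l|,\quad\zeta=(n\tau-lu,\,n),\quad\Theta=k\psi_\tau+l\psi_{\tau-u}.$$
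Insert (7.2) in (3.1), expand $g$ and $h$, and subtract (3.2). The equation becomes $v=\mathcal N(v)+\mathcal Z(v)$, with
$$\mathcal N(v)=2\pi K\sum_{k,l}a_{kl}\int_0^\infty\Bigl[A\,\widehat{qe^{-i\Theta}}(\zeta)\,e^{i\Theta}-\mathbf 1_{n=0}\,e^{-u}\hat q(\zeta)\Bigr]e_\zeta\,du,\tag{7.3}$$
$$\mathcal Z(v)=2\pi Ke^{-\tau}\sum_kg_{-k}\int\widehat{qe^{-ik\psi_\tau}}\bigl(\zeta_2+(k\tau,k)\bigr)\,e^{ik\psi_\tau}e_{\zeta_1+(k\tau,k)}\,d\hat Z .$$

**Step 2. Analyticity.** Expanding the exponentials gives $\mathcal N=\sum_{j\ge0}\mathcal N_j$ and $\mathcal Z=\sum_{j\ge0}\mathcal Z_j$, where the $j$-th terms are $j$-linear. We claim that, as maps $E^j\to E$,
$$\|\mathcal N_j\|\le C^j\|q\|_B\quad(j\ge1),\qquad\|\mathcal Z_j\|\le C^{j+1}\|q\|_B\|Z\|\quad(j\ge0).\tag{7.4}$$

Let $v_1,\dots,v_j$ have norm one. A typical term of $\mathcal N_j$, with coefficient of modulus $2\pi K|a_{kl}|/(r!\,(j-r)!)$, is
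$$I(\tau)=\int_0^\infty A\;(q\Theta_1\cdots\Theta_r)^\wedge(\zeta)\;\Theta_{r+1}\cdots\Theta_j\,e_\zeta\,du .$$
The positive measures $V_s=\int_0^\infty|\hat v_s(\tau)|\,d\tau$ do not depend on time, and $|\hat\Theta_s|\le d\,V_s$. The function $G=|\hat q|*V_1*\dots*V_r$ satisfies $\int\langle\zeta\rangle G\,d\zeta\le\|q\|_B$.

If $n\ne0$, the first coordinate of $\zeta$ moves with speed $|n|\ge1$ in $\tau$. Therefore
$$\|I\|\le d^j\iint e^{-u}\langle\zeta\rangle G(\zeta)\,d\tau\,du\le d^j\|q\|_B .$$

If $n=0$, then $\zeta=(ku,0)$ does not depend on $\tau$. In this case $\Theta_1=k\int_{\tau-u}^\tau v_1$, so $\int|\hat\Theta_1|\,d\tau\le d\,u\,V_1$. Using this for the first factor, whether or not $r=0$, gives
$$\|I\|\le d^j\int ue^{-u}\langle\zeta\rangle G(\zeta)\,du\le d^j\|q\|_B .$$

By (A1), $\sum|a_{kl}|(2d)^j/j!\le C^j$. This proves the first bound in (7.4). The second follows as in the case $n\neq0$, using $e^{-\tau}\langle(k\tau,k)\rangle\le C|k|^{m+1}$.

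**Step 3. Small terms.** Write $\mathcal N_1=K\widetilde Mq+R$, where
$$Rv=2\pi iK\sum a_{kl}\int A\,\hat q(\zeta)\,\Theta\,e_\zeta\,du$$
and $K\widetilde Mq$ collects the terms in which $\Theta$ lies under the Fourier transform. By the estimates of Step 2, the $(k,l)$ terms of $\mathcal N_0$ and of $R$ have norm at most $Cd|a_{kl}|I_{kl}$. Here
$$I_{kl}=\int ue^{-u}\langle\zeta\rangle|\hat q(\zeta)|\,du\quad(n=0),\qquad I_{kl}=\iint A\,\langle\zeta\rangle|\hat q(\zeta)|\,d\tau\,du\quad(n\neq0).$$
Write $\xi$ for the first coordinate of $\zeta$.

- If $n=0$, then $u\le|\xi|$, so $I_{kl}\le\|\partial_wq\|_B$. In case (I) these terms cancel in $\mathcal N_0$.
- If $n\ne0$ in case (I), only nonzero angular modes of $q$ occur, so $I_{kl}\le C\|f-\rho\|_{H^{m+4}}$.
- If $n\neq0$ in case (II), then $k=l=\pm1$ and $u\le\tau$. Hence $u\le|\xi|$, and again $I_{kl}\le\|\partial_wq\|_B$.

Consequently
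$$\|\mathcal N_0\|\le C\delta,\qquad\|R\|\le C(\varepsilon+\delta).\tag{7.5}$$

**Step 4. Inverting the plastic part.** Let $M$ be the part of $\widetilde M$ with $l\ne0$. Changing variables from $u$ to $\xi$ shows that, on $E_0$,
$$\widehat{Mv}(\tau,\xi,n)=\int_0^\tau\Gamma(\tau,s,\xi,n)\,\hat v(s,\xi,n)\,ds,$$
$$\Gamma=-2\pi i\sum_{k+l=n,\ l\neq0}\frac{a_{kl}}{|l|}\,\mathbf 1_{u>0}\,A(\tau,u)\,\bigl(k+l\mathbf 1_{s<\tau-u}\bigr),\qquad u=\frac{n\tau-\xi}l .$$
The kernel $\Gamma$ is bounded. The operator $M$ is a Fourier multiplier in $w$, whose symbol $M(\xi)$ acts on $Y$ with norm at most $\sup_{s,n}\int_s^\infty|\Gamma|\,d\tau$. We check the three hypotheses of Lemma 2.1.

*Boundedness.* For $n\neq0$ we have $\int\mathbf 1_{u>0}e^{-u}d\tau\le|l|$. For $n=0$ the summand is supported in $s\le\tau\le s+u$. So each summand contributes at most $2\pi d|a_{kl}|$.

*Commutators.* Fix $s$. On $\tau>s$ each summand is smooth in $(\tau,\xi)$, except for jumps across the lines $k\tau=\xi$, $k\tau+ls=\xi$ and, if $n\neq0$, $n\tau=\xi$. Along these lines $|d\tau/d\xi|\le1$. Away from them, $\partial_\xi$ multiplies the summand by $1/l$. Hence $\|M(\xi)-M(\xi')\|\le C|\xi-\xi'|$. The commutator bound follows from
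$$\widehat{[M,\chi]v}(\xi)=\int\bigl(M(\xi)-M(\xi-\xi')\bigr)\hat v(\xi-\xi')\hat\chi(\xi')\,d\xi'.$$

*The frozen problem.* Fix $\xi$, $\omega$ and $K'\le K$. Put $f_\omega=f^\circ(\omega,\cdot)$ and $\kappa=K'\rho(\omega)$. Split $M(\xi)=M_0+M_1$, where $M_0$ projects onto $n=0$ and convolves in time with $b_\xi$. The formula for $\Gamma$ gives
$$\|M_1a(\tau)\|\le\Gamma^*_\xi(\tau)\int_0^\tau\|a(s)\|\,ds,\qquad\sup_\xi\int_0^\infty\Gamma_\xi^*\,d\tau<\infty .$$
In case (II), $M_1$ includes the correction to the mode $n=0$, whose kernel is bounded by $|c_1|e^{-|\xi|}\mathbf 1_{\tau<|\xi|}$.

Since $\kappa\le K\max\rho<\kappa_-$, the Paley–Wiener–Gelfand theorem gives a causal inverse of $1-\kappa M_0$. The kernel $\kappa b_\xi\in L^1$ depends continuously on $(\kappa,\xi)$ and tends to zero as $|\xi|\to\infty$. By compactness, these inverses are uniformly bounded. As $M_0f_\omega M_0=\rho(\omega)M_0^2$,
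$$(1-K'M_0f_\omega)^{-1}=1+K'(1-\kappa M_0)^{-1}M_0f_\omega ,$$
and this operator is also causal and uniformly bounded.

Now let $a_0=a-K'M(\xi)f_\omega a$ and $P(\tau)=\int_0^\tau\|a\|$. Applying the last inverse gives $P(\tau)\le C\|a_0\|_Y+C\int_0^\tau\Gamma_\xi^*P$. By Gronwall's inequality, $\|a\|_Y\le C\|a_0\|_Y$. Integration in $\xi$ yields the third hypothesis.

By Lemma 2.1 and (7.1), $1-KMq$ has a uniformly bounded inverse $\mathcal G$ on $E_0$. Multiplication by $q$ maps $E$ into $E_0$. Hence $1+\mathcal GKMq$ is an inverse on $E$, which we also denote by $\mathcal G$.

**Step 5. The static part.** If $h_0=0$, then $\widetilde M=M$ and this step is not needed. Otherwise we are in case (I). By (7.1) and a Neumann series, it suffices to invert $1-K\widetilde Mq$ for $q=\rho^\varepsilon$.

We have $\widetilde M=M+\mathcal J\mathcal P$, where
$$\mathcal Pa(\tau,k)=\int_0^\tau\hat a(s,k\tau,k)\,ds,\qquad\mathcal J\Xi(\tau)=-2\pi ih_0\sum_{k\ne0}kg_{-k}\,\Xi(\tau,k)\,e_{(k\tau,k)} .$$
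Give $\Xi$ the norm $\sum_{k\neq0}\int\langle(k\tau,k)\rangle|\Xi|\,d\tau$. Then $\mathcal J$ is bounded into $E$. Also $\|\mathcal Pa\|\le\|\Pi a\|$, where $\Pi$ restricts $\hat a(\tau,\xi,n)$ to the set $\{n\ne0,\ \tau\le\xi/n\}$.

Since $1-K\widetilde Mq=(1-KMq)(1-K\mathcal G\mathcal J\mathcal Pq)$, it suffices to invert $1-K\mathcal Pq\,\mathcal G\mathcal J$ uniformly. On the mode $k$, the operator $\mathcal Pq\mathcal J$ is convolution with $\varepsilon^{-1}\beta_k(\cdot/\varepsilon)$. So $1-K\mathcal Pq\mathcal J$ is uniformly invertible: use a Neumann series for large $|k|$, and (A3) with the Paley–Wiener–Gelfand theorem for the remaining $k$. It is therefore enough to show that $\mathcal Pq(\mathcal G-1)\mathcal J=O(\varepsilon)$.

We use three facts:
$$\Pi M=\Pi M\Pi,\qquad\|[\Pi,q]M\|\le C\varepsilon,\qquad\|\Pi Mq\mathcal J\|\le C\varepsilon .$$
The first expresses causality. For the other two, recall that $\Gamma$ is bounded and $\|\partial_wq\|_B\le C\varepsilon$. A frequency shift by $\xi'$ changes $\Pi$ only on a time interval of length at most $|\xi'|$, which gives the second fact. An input at time $s$ and frequency $ks+\xi'$ is seen by $\Pi M$ only at times $s\le\tau\le s+\xi'/k$, which gives the third.

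Let $\|\Xi\|=1$ and $v=(\mathcal G-1)\mathcal J\Xi$, so that $v=KMq(v+\mathcal J\Xi)$ and $\|v\|\le C$. The three facts give
$$\Pi qv=q\Pi v+O(\varepsilon),\qquad(1-K\Pi Mq)\,\Pi v=O(\varepsilon).$$
Step 4 applies to $\Pi M$ in place of $M$, now with $M_0=0$. Hence $\Pi v=O(\varepsilon)$, and $\|\mathcal Pqv\|\le\|\Pi qv\|\le C\varepsilon$, as required.

**Step 6. Conclusion.** By Steps 3–5, $(1-\mathcal N_1)^{-1}$ is uniformly bounded on $E$. Consider the map
$$v\mapsto(1-\mathcal N_1)^{-1}\Bigl(\mathcal N_0+\sum_{j\ge2}\mathcal N_j(v,\dots,v)+\mathcal Z(v)\Bigr).\tag{7.6}$$
It preserves real functions. By (7.4) and (7.5), for small $\delta$ it is a $\frac12$-contraction from a ball of fixed small radius into the ball of half that radius. Its fixed point satisfies $\|v\|\le C\delta$ and gives the solution of (3.1).

This proves (1), and (3) then follows from (7.2). Next, $r_n(t)=2\pi\varepsilon\,\widehat{qe^{-in\psi_\tau}}(n\tau,n)$. The majorants of Step 2 give
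$$\int_0^\infty(1+\varepsilon t)^m|r_n|\,dt\le2\pi\|q\|_B\,e^{|n|\|v\|}.$$
Finally, $r_n\to0$ by the uniform convergence of $\psi_\tau$ and the Riemann–Lebesgue lemma. ∎

### 7.2. Proof of Theorem 5.1

Take $\vartheta=1/(\varepsilon T)$, and put $s_N=\sqrt{\log N/N}$. Let
$$Y_N(s,n)=\frac1N\sum_je^{-i(s\Omega_j+n\theta_j)}-\int e^{-i(s\Omega+n\theta)}d\mu,\qquad\Omega_j=\Omega(\omega_j).$$
We claim that, with probability at least $1-C/N$,
$$|Y_N(s,n)|\le Cs_N(1+|n|)(1+|s|/T)\quad\text{for all }s,n.\tag{7.7}$$

Since $T\le\sqrt N$, this is trivial if $|s|>N$ or $|n|>N$. On the remaining set, take a grid of mesh $N^{-4}$ in $s$. Hoeffding's inequality and a union bound give $|Y_N|\le Cs_N$ on the grid, outside an event of probability $C/N$. By (A2) and Markov's inequality, $\frac1N\sum|\Omega_j|^{1/2}\le N$ outside another such event. Then $|Y_N(s,n)-Y_N(s',n)|\le CN|s-s'|^{1/2}$, which proves (7.7).

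Now consider (3.1) with the empirical measure in place of $\mu$, for all labels $x\in X$. In (7.3) and in $\mathcal Z$, the measure $q\,dz$ is replaced by $q\,dz+\sigma$, except in the subtracted term. Here $2\pi\hat\sigma(\xi,n)=\varepsilon^{-1}Y_N(\xi/\varepsilon,n)$. By (7.7) and the submultiplicativity of the weight,
$$|\widehat{\sigma a}(\zeta)|\le C\varepsilon^{-1}s_N\langle\zeta\rangle\|a\|_B,\qquad a\in B .$$

For $\tau\le\varepsilon T$, the frequency in (7.3) satisfies $\langle\zeta\rangle\le Cd^{m+1}(1+u)^m$. Cut off the additional terms at $\tau=\varepsilon T$ and expand them as in Step 2. Their $j$-linear part has norm at most
$$C^{j+1}\varepsilon^{-1}s_N\cdot\varepsilon T=C^{j+1}Ts_N .$$
If $Ts_N\le c$ is small, adding these terms to (7.6) leaves it a contraction of the same ball. The fixed point moves by at most $CTs_N$.

The new fixed point solves the empirical equation for $t\le T$. Evaluating it at the $x_i$ gives the bound on the phases, and (7.2) gives the bound on the weights. ∎

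### 7.3. Proof of Theorem 4.2

We use the variables of Section 7.1 with $q$ and $v$ independent of $\theta$. Then only the terms with $n=0$ remain, so $h_0$ plays no role. By regularity, $\|q-\rho^\varepsilon\|_B\to0$ and $\|\partial_wq\|_B\le C\varepsilon$.

We allow a prescribed past and work on $\tau\in(-\infty,0]$, with $A=e^{-u}$ and $\Theta=k\int_{\tau-u}^\tau v$. Then $\mathcal N_0=0$ and $\mathcal N_1=KM_0q+R$, with $\|R\|\le C\varepsilon$. Put $Q=\mathcal N-\mathcal N_1$ and $P_v(\tau)=\int_{-\infty}^\tau\|v\|_B$. By (7.4) and causality, for small $v,v'$,
$$P_{Q(v)-Q(v')}\le C\,(P_v+P_{v'})\,P_{v-v'} .\tag{7.8}$$

**Step 1. An approximate mode.** Let $\nu_*$ be the supremum of $\operatorname{Re}\lambda$ over the roots of (3.3) with $\kappa\le K\max\rho$. It is positive and finite. Choose a root $(\kappa,\lambda,\xi_0)$ with $\nu_0=\operatorname{Re}\lambda>\frac23\nu_*$, and choose $\omega_0$ with $K\rho(\omega_0)=\kappa$. For small $\eta>0$ put
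$$v_0=\eta\operatorname{Re}\bigl(e^{\lambda\tau+i\xi_0w}\bigr)\chi_\varepsilon,\qquad\chi_\varepsilon=e^{-(\varepsilon w-\omega_0)^2/\varepsilon}.$$
By (2.2) with $b=\sqrt\varepsilon$, we have $\|(q-\rho(\omega_0))\chi_\varepsilon\|_B\to0$. Moreover $M_0(e^{\lambda\tau}a)=e^{\lambda\tau}S(\lambda,D)a$, the symbol $S(\lambda,\cdot)$ is Lipschitz, and $\|\partial_w\chi_\varepsilon\|_B\to0$. Hence $(\mathcal N_1-1)v_0\to0$ in $L^1((-\infty,0);B)$ as $\varepsilon\to0$.

**Step 2. Correction to an exact solution.** Let $\nu=\frac32\nu_0$, so that $\nu_*<\nu<2\nu_0$. For $L\ge1$ put
$$\|v\|_\nu=\int_{-L}^0e^{-\nu\tau}\|v(\tau)\|_B\,d\tau .$$
In this norm $M_0$ corresponds to the kernel $e^{-\nu u}b_\xi(u)$, and (3.3) has no root with $\operatorname{Re}\lambda\ge\nu$ and $\kappa\le K\max\rho$. The operator $R$ still has norm $O(\varepsilon)$. So Step 4 of Section 7.1 shows that $1-\mathcal N_1$ is invertible on functions supported in $[-L,0]$, uniformly in $L$ and in small $\varepsilon$.

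We seek $v=v_0+v_1$, with $v_1$ supported in $[-L,0]$, such that on this interval
$$(1-\mathcal N_1)v_1=(\mathcal N_1-1)v_0+Q(v_0+v_1).$$
We have $P_{v_1}(\tau)\le e^{\nu\tau}\|v_1\|_\nu$. Integration by parts gives, for any $a$,
$$\|a\|_\nu\le P_a(0)+\nu\int_{-\infty}^0e^{-\nu\tau}P_a\,d\tau .$$
On the ball $\|v_1\|_\nu\le\eta$ we have $P_v\le C\eta e^{\nu_0\tau}$. By (7.8) and $\nu<2\nu_0$, the map $v_1\mapsto Q(v_0+v_1)$ is therefore bounded by $C\eta^2$ on this ball, with Lipschitz constant $C\eta$.

Fix $\eta$ small. Let $L=L_\varepsilon\to\infty$ so slowly that $\|(\mathcal N_1-1)v_0\|_\nu\le\eta^2$. The contraction principle gives a solution with $\|v_1\|_\nu\le C\eta^2$. Hence, uniformly in $w$,
$$\int_{-1}^0v\,d\tau=\eta\operatorname{Re}\Bigl(\frac{1-e^{-\lambda}}\lambda e^{i\xi_0w}\Bigr)\chi_\varepsilon+O(\eta^2).$$
This is the asserted profile, with $c=\eta|1-e^{-\lambda}|/|\lambda|>0$.

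**Step 3. The initial graph.** Take $-L$ as the initial time, and set $t_\varepsilon=L/\varepsilon$. The past enters only through the initial weights, which equal $W_*(0)+Z_\varepsilon$. With $\psi_{-u}=-\int_{-L-u}^{-L}v_0$,
$$Z_\varepsilon=\sum_lh_l\int_0^\infty e^{-u}e^{il(\theta'-\theta-u(w'-w))}\bigl(e^{il(\psi_{-u}(w')-\psi_{-u}(w))}-1\bigr)\,du .$$
By (A1), $\|Z_\varepsilon\|\le C\sup_u\|\psi_{-u}\|_B\le Ce^{-\nu_0L}\to0$. ∎

### 7.4. Proof of Theorem 6.2

For $\lambda\ge0$, the operator $\mathcal H_\lambda$ is bounded and self-adjoint on $L^2(\rho)$. It is norm continuous in $\lambda$ and tends to $1$ as $\lambda\to\infty$. This gives the following principle.

$(*)$ *If $\mathcal H_{\lambda_1}$ is not nonnegative, then $\min\operatorname{spec}\mathcal H_\lambda=0$ for some $\lambda>\lambda_1$.*

Note also that convolution with $\Lambda_\lambda$ is $S(\lambda,D)$, and that $\Lambda_0=F'$.

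*Proof of (1).* In the variable $w$,
$$\mathcal H_\lambda a=(1+V_\lambda)a-KS(\lambda,D)(qa),$$
where the function $V_\lambda=KS(\lambda,D)q$ has $B$-norm $O(\varepsilon)$, because $|S(\lambda,\xi)|\le\frac\pi2|\xi|$.

We have $|S(\lambda,\xi)|\le S(\operatorname{Re}\lambda,\xi)$, and $S$ is strictly decreasing in real $\lambda$. So for $\lambda_1=\frac34\nu_*$ there is $\xi_0$ with $K\max\rho\cdot S(\lambda_1,\xi_0)>1$. Take $\omega_0$ at a maximum of $\rho$. The Rayleigh quotient of $\mathcal H_{\lambda_1}$ at $e^{i\xi_0w}\chi_\varepsilon$ tends to $1-K\max\rho\cdot S(\lambda_1,\xi_0)<0$.

For small $\varepsilon$, $(*)$ gives $\lambda>\lambda_1$ with $0\in\operatorname{spec}\mathcal H_\lambda$. The integral operator is Hilbert–Schmidt and $1+V_\lambda\ge\frac12$. So $0$ is an eigenvalue, with a real eigenfunction
$$a=K(1+V_\lambda)^{-1}S(\lambda,D)(qa).$$
It belongs to $B$, since $qa\in L^1$ and $S(\lambda,\cdot)$ decays exponentially.

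Now repeat Steps 2 and 3 of Section 7.3 at fixed $\varepsilon$, with $v_0=\eta e^{\lambda\tau}a$ and $\nu_0=\lambda$. Here $(\mathcal N_1-1)v_0=0$, so $L$ may be taken arbitrarily large. Then $\|Z\|\to0$ as $L\to\infty$, while $\sup_w|\int_{-1}^0v|$ stays bounded below if $\eta=\eta(\varepsilon)$ is small.

*Proof of (2).* We have $\max_\xi S(0,\xi)=\frac\pi{2e}>\frac1\kappa$. So there is a real compactly supported $\chi_0$ with $\langle S(0,D)\chi_0,\chi_0\rangle>\|\chi_0\|_2^2/\kappa$. Let $\ell$ be the length of an interval containing its support.

Suppose that $I\subset\Omega(J)$ is an interval of length $\ell\varepsilon$. Then $\Omega(p(s))=s$ on $I$, so $p$ maps $I$ injectively into $J$. The function $p$ is real analytic and nonconstant, so $p'$ has isolated zeros. By scaling and density, there is a real $\chi\in C_c(I\setminus\{p'=0\})$ with $\langle S(0,\varepsilon D)\chi,\chi\rangle>\|\chi\|_2^2/\kappa$.

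Define $a(p(s))=\chi(s)/\bigl(\rho(p(s))|p'(s)|\bigr)$ for $s\in I$, and $a=0$ elsewhere. By (3.2), the multiplicative part of $\mathcal H_0$ is exactly $p'(\Omega)$. Therefore
$$\langle\mathcal H_0a,a\rangle_{L^2(\rho)}=\int_I\frac{\operatorname{sgn}p'}{\rho\circ p}\,\chi^2\,ds-K\langle S(0,\varepsilon D)\chi,\chi\rangle<0,\tag{7.9}$$
because $1/\rho<K/\kappa$ on $J$. Now apply $(*)$.

*Proof of (3).* On $\mathrm{id}+L^2(\rho)$ consider
$$\mathcal E(\Omega)=\frac12\int(\Omega-\omega)^2\rho\,d\omega+\frac{K\varepsilon}8\iint\log\Bigl(1+\frac{(\Omega'-\Omega)^2}{\varepsilon^2}\Bigr)\rho(\omega)\rho(\omega')\,d\omega\,d\omega' .$$
By (A2), $\mathcal E(\mathrm{id})\le C\sqrt\varepsilon$. Increasing rearrangement with respect to $\rho$ preserves the second term and does not increase the first. So Helly's theorem and Fatou's lemma give an increasing minimizer, which we take right-continuous.

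Its Euler–Lagrange equation is $p(\Omega(\omega))=\omega$. By right-continuity this holds everywhere on $\{\rho>0\}$. The second variation is $\mathcal H_0$, so $\mathcal H_0\ge0$. By (7.9), $\Omega(J)$ contains no interval of length $\ell\varepsilon$.

The monotonicity intervals of $p$ are locally finite, and $\Omega-\omega$ is bounded. While $\Omega$ stays in one such interval it is the inverse of $p$, hence continuous. So its jumps are locally finite.

Finally, $\Omega\to\mathrm{id}$ in $L^2(\rho)$ as $\varepsilon\to0$. This is impossible along a sequence on which $\Omega(J)$ consists of boundedly many intervals of length at most $\ell\varepsilon$. ∎

## 8. Discussions and outlook

### 8.1. Coexistence with synchrony

Some restriction on the data in Theorem 4.1 is to be expected. Take $g=\sin$, $h=\cos$ and $\rho$ even with support in $[-1,1]$. For $A\ge1$, the configuration $\sin2\phi=\omega/A$, $W=\cos(\phi'-\phi)$ is an equilibrium when
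$$K=2A\Big/\int\sqrt{1-\omega^2/A^2}\,\rho\,d\omega ;$$
compare [Br]. For $\rho$ close to the uniform density, such locked states exist from $K\approx8/\pi$ on, whereas $K_c\approx4e/\pi$. So full locking and stable incoherence coexist over a range of couplings.

### 8.2. What remains open

The threshold is obtained for slow adaptation, and $\varepsilon_0$ depends on $K$. For general $g$ and $h$ we do not exclude $K_-<K_+$, which would require roots of (3.3) to touch the imaginary axis without crossing it.

Outside the Hebbian case, Theorem 4.2 uses perturbations that vanish as $\varepsilon\to0$. For $\gamma\ne0$ the unstable wave travels in frequency space, and we do not claim Lyapunov instability at fixed $\varepsilon$.

We have not proved that the banded states of Theorem 6.2 attract the dynamics. Identifying the state selected above $K_c$ is the natural next problem.

## Appendix A. Proof of Lemma 2.1

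We may assume $C_0\ge1$. Fix $\tilde\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. For small $b$ and large $r$, cover $[-2r,2r]$ by finitely many intervals $(\omega_j-b,\omega_j+b)$, $j\ge1$. Let $\chi_j\in C_c^\infty$ be a subordinate partition of unity on $[-2r,2r]$, and put $\chi_0=1-\sum_{j\ge1}\chi_j$. Define
$$\tilde\chi_j=\tilde\chi\Bigl(\frac{\cdot-\omega_j}b\Bigr),\quad f_j=f^\circ(\omega_j,\cdot)\quad(j\ge1),\qquad\tilde\chi_0=1-\tilde\chi(\cdot/r),\quad f_0=0 .$$
Then $\tilde\chi_j\chi_j=\chi_j$. Evaluate all cutoffs at $\varepsilon w$, and first take $q=(f^\circ)^\varepsilon$.

By (2.1) and (2.2), we can fix $r$ and $b$ so that $KC_0^2\|\tilde\chi_j(q-f_j)\|_B\le\frac12$ for all $j$ and all $\varepsilon\le b$. We have the identity
$$(1-K'Mf_j)\chi_jv=\chi_j(1-K'Mq)v+K'[\chi_j,M]qv+K'M\tilde\chi_j(q-f_j)\chi_jv .$$
Apply the frozen estimate and absorb the last term. This gives
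$$\|\chi_jv\|\le C\|(1-K'Mq)v\|+C\varepsilon\|v\| .$$
Summing over $j$ yields $\|v\|\le C\|(1-K'Mq)v\|$ for small $\varepsilon$ and all $K'\in[0,K]$. The method of continuity, starting at $K'=0$, gives invertibility. Nearby $q$ are handled by a Neumann series. ∎

## Appendix B. Proof of Proposition 3.2

Let $U(\xi)=2\pi\sum_{k\xi>0}g_{-k}h_k\,e^{-\xi/k}/|k|$. This symbol is bounded, and $i\xi U(\xi)=-S(0,\xi)$. For a density $r\in H^1(\mathbb R)$, the formula $F(\Delta)=\sum g_{-k}h_k\int_0^\infty e^{-u-ik\Delta u}du$ gives
$$\varepsilon^{-1}\int F\Bigl(\frac{s'-s}\varepsilon\Bigr)r(s')\,ds'=U(\varepsilon D)r(s).\tag{B.1}$$

Let $P'=\rho$. If $p=\mathrm{id}-\varepsilon y$ is a diffeomorphism, then $\Omega=p^{-1}$ has density $(P\circ p)'$. So (3.2) becomes $y=KU(\varepsilon D)(P\circ p)'$. By Taylor's formula,
$$P\circ p=P-\varepsilon\rho y+\varepsilon^2T(y),\qquad T(y)=y^2\int_0^1(1-s)\,\rho'(\cdot-s\varepsilon y)\,ds .$$
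The equation is therefore equivalent to
$$y-KS(0,\varepsilon D)(\rho y)=KU(\varepsilon D)\rho-\varepsilon KS(0,\varepsilon D)T(y).\tag{B.2}$$

The symbol $S(0,\cdot)$ is Lipschitz and vanishes at infinity. Since $K<K_-$, we have $|1-\kappa S(0,\xi)|\ge c>0$ for $0\le\kappa\le K\max\rho$. After rescaling, Lemma 2.1 applies in $L^2(\mathbb R)$. It shows that $1-K'S(0,\varepsilon D)\rho$ is uniformly invertible there for $K'\le K$.

Differentiation commutes with $S(0,\varepsilon D)$, and its commutator with $\rho$ is of lower order. By induction the same a priori bound holds in $H^{m+6}$, and the method of continuity gives invertibility in that space.

The map $T$ is bounded and Lipschitz on bounded subsets of $H^{m+6}$, uniformly in $\varepsilon$. So for small $\varepsilon$, the contraction principle solves (B.2) in a fixed ball of real functions in $H^{m+6}$. For such $y$ and small $\varepsilon$, the map $p$ is a diffeomorphism. ∎
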